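\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{context}[thm]{Context}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Hod}{\mathcal{M}\mathrm{Hodge}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Nil}{\mathrm{Nil}}
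\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cox}{\mathsf{h}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{\textbf{Smoothness and integrality of the Hodge stack with poles for reductive groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group. We study the stack of semistable $t$-connections with poles on $G$-bundles, for a family of curves over a Noetherian base. We show that it is smooth over the affine line if the residue characteristics are good for $G$ and the center of $G$ is smooth. In genus at least two this condition is also necessary, for each curve, each divisor of poles and each degree. With no condition on the group, the characteristic or the genus, we prove that the stack is a flat local complete intersection of the expected dimension, and that its nonempty fibers are geometrically integral. In genus at least two they are geometrically normal.
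\end{abstract}

{\footnotesize 2020 Mathematics Subject Classification: 14D23 (primary), 14D20, 14H60, 17B45 (secondary)}

\tableofcontents

\section{Introduction}

A $t$-connection on a bundle over a smooth projective curve is a Higgs field when $t=0$ and a connection when $t=1$. The moduli of $t$-connections, introduced by Deligne and Simpson, thus form a family over the affine line which joins the Higgs and the de Rham moduli problems. Over the complex numbers, Non Abelian Hodge Theory compares the members of this family. Over other bases a comparison has to come from the geometry of the family itself. The first questions are then whether it is flat or smooth, and whether its fibers are integral. We treat these questions for $t$-connections with poles on principal bundles, in all characteristics.

Our starting point is the theorem of de Cataldo and Fernandez Herrero \cite[Thm.~1.1]{dCFH}. They consider vector bundles of coprime rank and degree and a nonempty reduced divisor of poles, over any Noetherian base. They prove that the Hodge moduli space is smooth over the affine line, with geometrically integral fibers of the expected dimension. They deduce the smoothness from that of the semistable stack, which they prove in every rank and degree. For other groups even stable objects can have noncentral automorphisms, so smoothness is a question about the stack. For reductive $G$ in characteristic zero, the semistable Higgs stack with poles is smooth by \cite[Prop.~5.5]{FH}; the deformation theory goes back to \cite{BR}. The strongest result known to us is due to Fernandez Herrero and Zhang \cite[\S4.5]{FHZ1}. They prove that the semistable Hodge stack is smooth, for possibly nonreduced divisors, under a low height hypothesis: the bound $p>2\cox-2$, with $\cox$ the Coxeter number (cf.\ \cite[\S1.1]{FHZ2}). Their proof uses the semistability of the adjoint Higgs bundle, which can fail for small $p$. In characteristic zero, the dimension and irreducibility of stacks of $G$-Higgs bundles can be obtained from the global nilpotent cone \cite[\S2.10]{BD}, \cite{BKV}. We know of no such results for general $G$ in small characteristic.

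We now fix the setting. Let $B$ be a connected Noetherian scheme, and let $C\to B$ be a smooth proper family of geometrically connected curves of genus $g$. Let $D\subset C$ be a relative effective Cartier divisor of degree $\delta\geq 1$, not necessarily reduced. Let $G$ be a split connected reductive group and let $d\in\pi_1(G)$. We write
\[
\tau_B:\Hod^{d,ss}_G\longrightarrow \bA^1_B
\]
for the stack of semistable $t$-connections with poles along $D$ on $G$-bundles of degree $d$. Its expected relative dimension is $N:=(2g-2+\delta)\dim G$.

We call a characteristic $p$ \emph{admissible} for $G$ if $p=0$, or if $p$ is a good prime for $G$ and the center of $G$ is smooth in characteristic $p$. The admissible primes in the main examples are as follows.
\[
\begin{array}{c|c|c|c|c}
\mathrm{GL}_n,\ \mathrm{PGL}_n & \mathrm{SL}_n & \text{types } B,C,D & G_2,F_4,E_6,E_7 & E_8\\ \hline
\text{all } p & p\nmid n & p\geq 3 & p\geq 5 & p\geq 7
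\end{array}
\]
For comparison, the low height bound for $E_8$ is $p\geq 59$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $B$, $C$, $D$, $G$ and $d$ be as above.
\begin{enumerate}[(1)]
\item If all residue characteristics of $B$ are admissible for $G$, then $\tau_B$ is smooth.
\item In all cases, $\tau_B$ is a flat local complete intersection morphism of relative dimension $N$, and its nonempty fibers are geometrically integral. The fibers are nonempty if $2g-2+\delta>0$, and geometrically normal if $g\geq 2$.
\item Let $g\geq 2$, and let $b$ be a geometric point of $B$ whose characteristic is not admissible for $G$. Then the fiber of $\tau_B$ over $(b,t=0)$ is singular.
\end{enumerate}
In particular, for $g\geq 2$, the morphism $\tau_B$ is smooth if and only if all residue characteristics of $B$ are admissible for $G$.
\end{thm}

Apart from two degenerate cases in genus zero, semistability is not needed for (2).

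\begin{thm}\label{thm:full}
If $2g-2+\delta>0$, then Theorem \ref{thm:main}(2) also holds for the stack $\Hod^d_G\to\bA^1_B$ of all $t$-connections of degree $d$ with poles along $D$.
\end{thm}

The obstructions to deforming $(E,\nabla)$ are dual to the horizontal sections of the coadjoint bundle $\fg^*_E$ which vanish along $D$ (\S\ref{sec:def}). In \S\ref{sec:smooth} we show that, in admissible characteristic, such a section destabilizes $(E,\nabla)$. This follows the instability flag method of Ramanan and Ramanathan \cite{RR}, with Premet's work on nilpotent orbits \cite{Pre} supplying the rationality of the flag. The longest part of the paper is \S\ref{sec:int}, where we prove Theorem \ref{thm:full}. There we show that the locus of bundles with $h^0(\fg_E^*(-D))=r>0$ has codimension greater than $r$. The proof uses neither the classification of nilpotent orbits nor the Hitchin fibration, and so it applies in bad characteristic. In \S\ref{sec:sing} we construct the singular points. They are cyclic Higgs bundles, and they are even stable.

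For $g\leq 1$, and for the de Rham fiber taken alone, admissibility is sufficient for smoothness but not always necessary (Remark \ref{rmk:limits}). We do not determine the exact condition in those two cases.

\section{Moduli stacks with poles}

\subsection{Notation and setup}
We set $L:=\omega_{C/B}(D)$. We fix a split maximal torus $T\subset G$ with root system $\Phi$, and we denote Lie algebras by gothic letters. If $E$ is a principal bundle and $V$ is a representation of its structure group, then $V_E$ is the associated vector bundle. For a character $\chi$ we write $E(\chi)$. The stack $\Bun_G^d$ of $G$-bundles of degree $d$ is smooth over $B$, with geometrically irreducible fibers of dimension $(g-1)\dim G$ \cite[Thm.~5.8]{Hof}.

The letter $k$ denotes an algebraically closed field of characteristic $p\geq 0$. Over $k$, we identify $\ft^*$ with the zero weight space of $\fg^*$, and we write the coadjoint action of $\fg$ as $a\cdot s$. The differential of $\alpha\in\Phi$ is $\bar\alpha\in\ft^*$. The center of $G$ has character group $X^*(T)/\mathbb{Z}\Phi$. It is therefore smooth exactly when the differentials of the simple roots are linearly independent.

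\subsection{The Hodge stack}
A $t$-connection on a $G$-bundle $E$ with poles along $D$ is given, in \'etale local trivializations, by expressions $\nabla=t\,\dd+A$ with $A\in\fg\otimes L$. A change of trivialization $\gamma$ replaces $A$ by $\Ad(\gamma)A-t\,\dd\gamma\,\gamma^{-1}$. The $t$-connections on $E$ form a torsor under the sheaf $\fg_E\otimes L$. The stack $\Hod_G^d$ of pairs $(E,\nabla)$ is affine and of finite type over $\Bun_G^d\times_B\bA^1_B$ \cite[\S2.1]{FHZ1}. Its fibers at $t=0$ and $t=1$ are the Higgs and the de Rham stacks.

Let $E_P$ be a reduction of $E$ to a parabolic subgroup $P$. In trivializations of $E_P$, the classes of $A$ modulo $\fp$ define a section of $(\fg/\fp)_{E_P}\otimes L$. We say that $E_P$ is \emph{compatible} with $\nabla$ if this section vanishes.

\begin{defn}
A geometric point $(E,\nabla)$ is semistable if $\deg\fp_{E_P}\leq 0$ for every compatible reduction $E_P$ to a maximal proper parabolic subgroup.
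\end{defn}

\begin{lemma}
In every characteristic, the semistable points form an open substack of $\Hod_G^d$.
\end{lemma}
\begin{proof}
In a family over a Noetherian scheme, the degrees of the subbundles of $\fg_E$ on the fibers are bounded above. Since $\det(\fg/\fp)$ is relatively ample on $E/P$, the destabilizing compatible reductions form a scheme of finite type over the base. Hence the unstable locus is well defined and constructible.

Over a discrete valuation ring, a compatible reduction on the generic fiber extends outside finitely many closed points of the special fiber. It thus induces a compatible reduction on the special fiber. The corresponding subbundle of $\fg_E$ is the saturation of the flat limit of $\fp_{E_P}$, so the degree does not drop. Hence the unstable locus is closed.
\end{proof}

\subsection{Canonical reductions}
Let $B=\operatorname{Spec}k$. For a $P$-bundle $E_P$ we set
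\begin{equation}\label{eq:gamma}
\cN:=(\fp^\perp)_{E_P}\subset\fg_E^*,\qquad \kappa(E_P):=\deg\cN+(g-1)\rk\cN .
\end{equation}
The stack $\Bun_P$ is smooth, of dimension $-\chi(\fp_{E_P})=\dim\Bun_G-\kappa(E_P)$ at $E_P$. Its morphism to the stack of bundles for the Levi quotient is also smooth.

\begin{lemma}\label{lem:HN}
Let $E$ be a $G$-bundle on $C$. There are an iterated Frobenius morphism $\phi:C'\to C$ and a reduction $E_P$ of $\phi^*E$ to a parabolic subgroup, possibly $G$ itself, with the following property. The composition factors of the $P$-module $\fp$ give semistable bundles of slope $\geq0$, and those of $\fg/\fp$ give semistable bundles of slope $<0$. If $p=0$ or $g\leq 1$, one can take $\phi=\mathrm{id}$.
\end{lemma}
\begin{proof}
If $p=0$, take the Harder--Narasimhan reduction. If $p>0$, then by \cite[Thm.~5.1]{Lan} some Frobenius pull-back of $E$ has a canonical reduction with strongly semistable Levi bundle. In both cases, irreducible representations of the Levi quotient give semistable vector bundles \cite[Thms.~3.18, 3.23]{RR}. The signs of the slopes follow from the definition of the canonical reduction.

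If $p>0$ and $g\leq1$, then $H^0((\fg/\fp)_{E_P}\otimes\omega_{C'})=0$. So, if $\phi\neq\mathrm{id}$, the reduction is compatible with the canonical connection, and it descends through one Frobenius by Cartier descent. The stated property descends too, and we repeat.
\end{proof}

\section{Deformation theory of $t$-connections}\label{sec:def}

\begin{notn}
For a $G$-bundle $E$ on a geometric fiber of $C$, we set
\[
H_E:=H^0(\fg_E\otimes L),\qquad S_E:=H^0(\fg_E^*(-D))=H^1(\fg_E\otimes L)^*.
\]
A $t$-connection $\nabla$ on $E$ induces a linear map $S_E\to H^0(\fg_E^*\otimes\omega)$. We denote its kernel by $S_E^\nabla$.
\end{notn}

By Riemann--Roch,
\begin{equation}\label{eq:RR}
(g-1)\dim G+\dim H_E=N+\dim S_E .
\end{equation}
The next proposition is a form of the obstruction theory in \cite[\S4]{dCFH} and \cite[\S4]{FHZ1}.

\begin{prop}\label{prop:def}
Let $\xi=(E,\nabla)$ be a geometric point of $\Hod^d_G$, and let $\tau:\Hod^d_G\to\bA^1_B$ be the structural morphism.
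\begin{enumerate}[(a)]
\item Every irreducible component of a fiber of $\tau$ has dimension at least $N$. If the fiber has dimension $N$ at $\xi$, then $\tau$ is a flat local complete intersection morphism at $\xi$.
\item The morphism $\tau$ is smooth of relative dimension $N$ at $\xi$ if and only if $S_E^\nabla=0$.
\item Over the open substack of $\Bun_G^d\times_B\bA^1_B$ where $S_E=0$, the stack $\Hod^d_G$ is a torsor under a vector bundle.
\end{enumerate}
\end{prop}
\begin{proof}
Part (c) follows from cohomology and base change. Let $U\to\Bun^d_G\times_B\bA^1_B$ be a smooth affine chart. For $m\gg0$, the $t$-connections with poles along $mD$ are likewise represented by a torsor $\mathbb V\to U$ under a vector bundle. The pull-back of $\Hod_G^d$ to $U$ is the zero scheme in $\mathbb V$ of the polar part $\sigma$. This is a section of the vector bundle with fibers $H^0(\fg_E\otimes(\omega(mD)/\omega(D)))$. The relative dimension of $\mathbb V$ over $U$ exceeds the rank of this bundle by $\chi(\fg_E\otimes L)=N-(g-1)\dim G$. This gives the lower bound in (a). When equality holds, the components of $\sigma$ form a regular sequence on the fiber, and the rest of (a) follows from \cite[11.3.8]{EGA}.

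Consider the differential of $\sigma$ relative to $\bA^1_B$ at a point over $\xi$. Its restriction to the fiber of $\mathbb V\to U$ has cokernel $H^1(\fg_E\otimes L)$. By the transformation rule for $A$, a tangent vector to $U$ with Kodaira--Spencer class $a\in H^1(\fg_E)$ maps to $\pm\nabla a$ in this cokernel. So the full differential has the same cokernel as
\[
\nabla:H^1(\fg_E)\to H^1(\fg_E\otimes L).
\]
For local sections $a$ of $\fg_E$ and $s$ of $\fg_E^*(-D)$, we have $\langle\nabla a,s\rangle+\langle a,\nabla s\rangle=t\,\dd\langle a,s\rangle$. Exact forms have no residues, so Serre duality identifies the dual of this cokernel with $S_E^\nabla$. Now (b) is the Jacobian criterion.
\end{proof}

\section{Smoothness of the stack}\label{sec:smooth}

\subsection{Optimal cocharacters}
Let $\widetilde G$ be either $\mathrm{GL}_n$, or a simple simply connected group not of type $A$ in good or zero characteristic, over an algebraically closed field. Then $\tg\cong\tg^*$ as $\widetilde G$-modules. A cocharacter $\lambda$ defines a grading $\tg=\bigoplus\tg_i$ and a parabolic subgroup $\widetilde P$ with Lie algebra $\tg_{\geq0}$. We use the following known facts.

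\begin{prop}\label{prop:Premet}
For every nonzero nilpotent $X\in\tg$, there is a cocharacter $\lambda$ such that:
\begin{enumerate}[(i)]
\item $X\in\tg_2$, and $\ad X:\tg/\tg_{\geq0}\to\tg/\tg_{\geq2}$ is injective;
\item if $\gamma$ is a closed point of $\widetilde G$ with $\Ad(\gamma)^{-1}X\in\tg_{\geq2}$, then $\gamma\in\widetilde P$;
\item there are a dominant character $\chi$ of $\widetilde P$ and a homogeneous polynomial $f$ of positive degree on $\tg_{\geq2}$, such that $f(X)\neq0$ and $f\circ\Ad(\gamma)=\chi(\gamma)f$ for $\gamma\in\widetilde P$.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Thm.~A, Thm.~2.3]{Pre} (see also \cite[\S5]{Jan}), there is a cocharacter which is optimal for $X$ in the sense of Kempf, and for which $X\in\tg_2$ and $\ker\ad X\subset\tg_{\geq0}$. This gives (i). In (ii), the cocharacter $\gamma\lambda\gamma^{-1}$ is also optimal, and all optimal cocharacters define the same parabolic subgroup \cite[Thm.~3.4]{Kem}. Part (iii) is \cite[Prop.~1.12]{RR}, with $\chi$ a positive multiple of the character dual to $\lambda$.
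\end{proof}

\subsection{Proof of the smoothness assertion in Theorem \ref{thm:main}}
By Proposition \ref{prop:def}(b), Theorem \ref{thm:main}(1) follows from the next statement.

\begin{prop}\label{prop:vanish}
Let $B=\operatorname{Spec}k$, with $p$ admissible for $G$. If $(E,\nabla)$ is semistable, then $S_E^\nabla=0$.
\end{prop}
\begin{proof}
Let $0\neq s\in S_E^\nabla$. Since the center is smooth, there is an exact sequence $0\to\fg_{\mathrm{ad}}^*\to\fg^*\to\mathfrak z^*\to0$, where $G$ acts trivially on $\mathfrak z^*$. As $H^0(\cO(-D))=0$, the section $s$ takes values in $\fg^*_{\mathrm{ad}}$. It has a nonzero component for some simple factor of $G_{\mathrm{ad}}$. The morphism from $G$ to this factor is smooth, so a destabilizing compatible reduction for the factor pulls back to one for $G$. We may therefore assume that $G$ is simple and adjoint.

Let $\widetilde G$ be $\mathrm{GL}_n$ if $G=\mathrm{PGL}_n$, and the simply connected cover otherwise. Then $\widetilde G\to G$ is smooth with central kernel, and $\fg^*\subset\tg^*\cong\tg$ as $G$-modules. We view $s$ as a horizontal section of $\tg_E(-D)$. An invariant polynomial of degree $m>0$ sends $s$ to $H^0(\cO(-mD))=0$. So the value $X$ of $s$ over an algebraic closure $\overline K$ of $K=k(C)$ is nilpotent. We apply Proposition \ref{prop:Premet}, choosing the trivialization of $E_{\overline K}$ so that $\lambda$ is defined over $k$. The formation of semi-invariants commutes with field extension, so we may take $f$ defined over $k$. Let $P\subset G$ be the image of $\widetilde P$.

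The section $s$ induces a section of the vector bundle on $(E/P)_K$ associated with $\tg/\tg_{\geq2}$. Its zero scheme has a single $\overline K$-point by (ii), with zero tangent space by (i). So this zero scheme is $\operatorname{Spec}K$. It defines a reduction $E_P$ on $C$ such that $s$ is a section of $(\tg_{\geq2})_{E_P}(-D)$. In a trivialization of $E_P$ we have
\[
[A,s]=-t\,\dd s\in\tg_{\geq2}\otimes\omega .
\]
Since $\fg/\fp=\tg/\tg_{\geq0}$, the injectivity in (i) shows that $A$ takes values in $\fp$. Thus $E_P$ is compatible with $\nabla$.

The character $\chi$ is trivial on the center of $\widetilde G$, because the center acts trivially on $\tg$. By (iii), $f(s)$ is a nonzero section of $E_P(\chi)(-mD)$ with $m=\deg f>0$. Hence $\deg E_P(\chi)>0$. The dominant character $\chi$ is a nonnegative rational combination of the characters $\det\mathfrak q$, where $Q$ runs over the maximal parabolic subgroups containing $P$. So one of the induced reductions $E_Q$ destabilizes $(E,\nabla)$, a contradiction.
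\end{proof}

\section{Flatness and integrality of the stack}\label{sec:int}

\subsection{Reduction to an estimate for jumping loci}

\begin{context}
Until \S\ref{subs:pfint}, we assume that $B=\operatorname{Spec}k$ and that $\deg L=2g-2+\delta>0$.
\end{context}

As in \cite{BC}, we call $G$ \emph{root-smooth} if $\bar\alpha\neq0$ for all $\alpha\in\Phi$. Suppose that $\bar\alpha=0$. Then $p=2$, and $\alpha$ is a long root of a component of type $C_n$ with $n\geq1$. The Weyl conjugates of $\alpha/2\in X^*(T)$ span the weight lattice of this component, so $\mathrm{Sp}_{2n}$ is a direct factor of $G$. Thus $G$ is the product of a root-smooth group and, if $p=2$, some symplectic groups. The main work is the following estimate.

\begin{prop}\label{prop:jump}
Assume that $G$ is root-smooth, or that $p=2$ and $G=\mathrm{Sp}_{2n}$. Let $U\to\Bun_G$ be a smooth morphism from an irreducible variety. Let $Z\subset U$ be an irreducible locally closed subvariety along which $\dim S_E=r>0$. Then $\codim Z\geq r+1$. If $p=2$, $G=\mathrm{Sp}_{2n}$ and $g\geq2$, then $\codim Z\geq r+2$.
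\end{prop}

Decreasing $D$ enlarges $S_E$, and we are free to shrink $Z$. So, when $g\geq1$, it is enough to prove the proposition when $D$ is a single point $x$.

\subsection{Curves of genus at most one}
\begin{proof}[Proof of Proposition \ref{prop:jump} for $g\leq1$]
Apply Lemma \ref{lem:HN} at the geometric generic point of $Z$. This lifts that point to $U\times_{\Bun_G}\Bun_P$, so $\codim Z\geq\kappa(E_P)$. The bundle $\cN$ of \eqref{eq:gamma} has $\mu_{\min}(\cN)>0$, and $S_E=H^0(\cN(-D))$.

If $g=0$, then $\delta\geq3$ and $\cN=\bigoplus\cO(a_i)$ with $a_i\geq1$. We have $\kappa(E_P)=\sum(a_i-1)$ and $r=\sum\max(0,a_i+1-\delta)$. Since $r>0$, this gives $\kappa(E_P)>r$.

If $g=1$ and $D=x$, then $\kappa(E_P)=\deg\cN$, and $\cN$ is a direct sum of semistable bundles $\cF$ of positive slope. By Riemann--Roch, $h^0(\cF(-x))<\deg\cF$ if $\mu(\cF)\neq1$. If $\mu(\cF)=1$, then $h^0(\cF(-x))\leq\deg\cF$, with equality only if $\cF(-x)$ is trivial. So $r\leq\kappa(E_P)$, and equality forces $\cN(-x)$ to have trivial determinant. The last condition is closed and nowhere dense in $\Bun_P$. Indeed, it depends only on the Levi bundle, and it is destroyed by twisting with a general degree zero bundle for the central torus of the Levi group. So in that case $\codim Z\geq\kappa(E_P)+1$.
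\end{proof}

\subsection{Generically regular Higgs fields}
In this subsection $G$ is root-smooth. Let $\overline\Phi\subset\ft^*$ be the set of differentials of roots, without repetitions. Let $\ft^\circ\subset\ft$ be the open set of those $h$ such that $\beta(h)\neq0$ for all $\beta\in\overline\Phi$, and
\begin{equation}\label{eq:ell}
\ell_{\Psi,h}:=\sum_{\beta\in\Psi}\frac{\beta}{\beta(h)}\neq0\quad\text{for all nonempty }\Psi\subset\overline\Phi .
\end{equation}
This set is nonempty. Indeed, $\ell_{\Psi,h}$ is the logarithmic differential at $h$ of the nonconstant polynomial $\prod_{\beta\in\Psi}\beta$. If $p>0$, this polynomial is not a $p$-th power, since at most $p-1$ elements of $\overline\Phi$ lie on a given line.

The conjugation morphism $G/T\times\ft^\circ\to\fg$ is \'etale. Its image $\fg^\circ$ is an open cone. We call $\theta\in H_E$ \emph{generically regular} if its value at some point of $C$ lies in $\fg^\circ$.

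Let $\Nil\subset\fg^*$ be the null cone. It is the zero set of finitely many homogeneous invariants, of degrees between $1$ and $m_0$, say. A vector fixed by $T$ has a closed $G$-orbit, so $\Nil\cap\ft^*=0$. An element of $\ft^\circ$ acts on $\fg^*$ with kernel $\ft^*$. Therefore
\begin{equation}\label{eq:inj}
a\cdot s\neq0\qquad\text{for } a\in\fg^\circ \text{ and } 0\neq s\in\Nil .
\end{equation}

\begin{notn}
Let $\Sigma$ be the set of points $y\in C(k)$ such that $H^0(\cO(my-mD))\neq0$ for some $1\leq m\leq m_0$. We denote evaluation of sections at $y$ by $\ev_y$.
\end{notn}

If $\delta\geq2$, then $\Sigma$ is empty. If $\delta=1$, then $g\geq1$, and $\Sigma$ embeds in the torsion points of bounded order of the Jacobian. So $\Sigma$ is finite, and it is unchanged by extensions of $k$.

The next proof uses a fixed point argument on a Grassmannian, as in the study of nilpotent subspaces in \cite{DKK}.

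\begin{lemma}\label{lem:exists}
For every $G$-bundle $E$ and every $y\notin\Sigma$, the subspace $\ev_y(H_E)$ meets $\fg^\circ$.
\end{lemma}
\begin{proof}
By Serre duality, the annihilator of $\ev_y(H_E)$ is
\begin{equation}\label{eq:ann}
W_y:=\ev_y H^0(\fg_E^*(y-D)).
\end{equation}
Since $y\notin\Sigma$, we have $W_y\subset\Nil$. It suffices to show that no linear subspace $W\subset\Nil$ has $W^\perp\cap\fg^\circ=\emptyset$. Such subspaces of a given dimension form a closed $T$-stable subset of a Grassmannian. If this subset is nonempty, it contains a $T$-stable $W$, by the Borel fixed point theorem. Then $W\cap\ft^*=0$ gives $W^\perp\supset\ft\supset\ft^\circ$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $\theta\in H_E$ be generically regular. Let $\cQ$ be the cokernel of $\ad\theta:\fg_E\otimes L^{-1}\to\fg_E$ modulo torsion. Then $\mu_{\min}(\cQ)\geq0$ and $S_E^\theta=0$.
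\end{lemma}
\begin{proof}
This is a variant of \cite[\S4.14]{Ngo}. The dual $\cQ^*$ is the kernel of $\theta$ on $\fg_E^*$. On a finite cover $\pi:\widetilde C\to C$, we can trivialize $E$ generically so that $\theta$ lies in $\ft^\circ$. A Borel subalgebra $\fb=\ft\oplus\mathfrak n$ then defines a Borel reduction of $\pi^*E$. Generically $\pi^*\cQ^*$ is $\ft^*$. So $\pi^*\cQ^*$ lies in the subbundle associated with $\mathfrak n^\perp$, and it injects into the trivial bundle associated with $\mathfrak n^\perp/\fb^\perp$. Hence $\mu_{\max}(\cQ^*)\leq0$, and $S_E^\theta=H^0(\cQ^*(-D))=0$.
\end{proof}

\subsection{Root-smooth groups in genus at least two}
We need one lemma on Lie algebras and one on vector bundles.

\begin{lemma}\label{lem:borel}
Let $G$ be root-smooth, and let $\fb\subset\fg$ be the Lie algebra of a Borel subgroup. Let $M\subset\fb^\perp$ be a linear subspace, and let $\fb\cdot M$ be the span of the products. If $\dim\fb\cdot M\leq\dim M$, then $\fb\cdot M=M$.
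\end{lemma}
\begin{proof}
We may assume that $\ft\subset\fb$, so that $\fb^\perp$ is the sum of the weight spaces $\fg^*_\alpha$ with $\alpha>0$. Fix $h\in\ft^\circ$. It acts invertibly on $\fb^\perp$, so $\fb\cdot M=h\cdot M$. Thus $M$ is stable under the operators $h^{-1}a$ on $\fb^\perp$, for $a\in\fb$. We must show that $h$ preserves $M$.

Partition $\Phi$ into classes $R$ of roots with proportional differentials. Diagonalizing the operators $h^{-1}a$ with $a\in\ft$ gives $M=\bigoplus M_R$, where $M_R$ involves only the positive roots in $R$. If these roots all have the same differential, then $h$ acts on $M_R$ by a scalar. This is automatic for $p=0$ and $p=2$.

Otherwise $p$ is odd, and $R$ has rank at least two. For any two linearly independent $\alpha,\beta\in R$, pairing with their coroots shows that $p$ divides $4-\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle$. So $p=3$ and $\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle=1$. The class $R$ is the intersection of $\Phi$ with a subgroup of $X^*(T)$, so it is a root system, necessarily of type $A_2$. Write its positive roots as $\alpha,\beta,\alpha+\beta$. Since $\bar\alpha+\bar\beta\neq0$, we have $\bar\alpha=\bar\beta$.

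Suppose that some vector of $M_R$ has a nonzero component of weight $\alpha$. Applying $h^{-1}e_\beta$ to it gives a nonzero vector of weight $\alpha+\beta$, because the structure constants within $R$ are $\pm1$. The same holds with $\alpha$ and $\beta$ exchanged. So $M_R$ is either zero or contains $\fg^*_{\alpha+\beta}$. Modulo this line $h$ acts by a scalar, and hence $h$ preserves $M_R$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $g\geq2$, and let $\cF$ be a vector bundle on $C$ with $\mu_{\min}(\cF)\geq2g-1$. Let $\Omega\supset k(C)$ be a field, and let $\ell$ be a $k(C)$-linear map from the generic fiber of $\cF$ to $\Omega$. If $\ell(H^0(\cF))\subset k$, then $\ell=0$.
\end{lemma}
\begin{proof}
The bundle $\cF$ has a filtration with stable quotients of slope at least $2g-1$. These have vanishing $H^1$, so by induction we may assume that $\cF$ is stable. If $\cF$ is globally generated, then $\ell$ comes from a morphism $\cF\to\cO$, which is zero by stability. Otherwise $H^1(\cF(-y))\neq0$ for some $y$. There is then a nonzero morphism $\cF\to\omega(y)$, which is an isomorphism by stability. A nonzero $\ell$ would embed $H^0(\omega(y))$ in $k$, and this is impossible because $g\geq2$.
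\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jump} for $g\geq2$ and $G$ root-smooth]
We may assume that $D=x$ and that $Z$ is smooth. Suppose that $\codim Z\leq r$. We will show that the Higgs fields over $Z$ fill a component of the Higgs stack, on which some eigenvalue of the Higgs field vanishes only over $\Sigma$. This leaves too few deformations.

Let $\mathcal H_U$ be the pull-back of the Higgs stack to $U$, and let $Y\subset\mathcal H_U$ be the preimage of $Z$. It is the vector bundle over $Z$ with fibers $H_E$. By \eqref{eq:RR}, $\dim Y$ exceeds the expected dimension of $\mathcal H_U$ by $r-\codim Z$. Let $F=k(Y)$, and let $(E,\theta)$ be the corresponding Higgs bundle on $C_F$. By Lemma \ref{lem:exists}, $\theta$ is generically regular. By Lemma \ref{lem:Q} and Proposition \ref{prop:def}(b), $\mathcal H_U$ is smooth of the expected dimension at $(E,\theta)$. Hence $\codim Z=r$, and $Y$ coincides with $\mathcal H_U$ near its generic point. In particular, the Kodaira--Spencer map
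\begin{equation}\label{eq:KS}
\mathrm{Der}_k(F)\longrightarrow\mathbb H^1\bigl(C_F,\ \fg_E\xrightarrow{\ad\theta}\fg_E\otimes L\bigr)
\end{equation}
is surjective.

In Steps 1 and 2 we work over an algebraic closure $\overline F$. We write $H=H_E$ and $S=S_E$, and we let $H\cdot S\subset H^0(\fg_E^*\otimes\omega)$ be the span of the products.

\smallskip
\emph{Step 1: $H\cdot S=\theta\cdot S$, and every element of $H$ preserves the subbundle $\cS\subset\fg_E^*$ generically generated by $S$.}

Since $\dim S_E$ is constant on the reduced scheme $Z$, each $s\in S$ extends along every tangent vector to $Z$. If $a\in H^1(\fg_E)$ is the class of such a vector, then $a\cdot s=0$ in $H^1(\fg_E^*(-x))$. So $\langle a,\theta'\cdot s\rangle=\pm\langle\theta',a\cdot s\rangle=0$ for all $\theta'\in H$. These classes $a$ form a subspace of codimension at most $r$, so $\dim H\cdot S\leq r$. As $\theta$ is injective on $S$, we get $H\cdot S=\theta\cdot S$.

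Take $\phi$ and $E_P$ as in Lemma \ref{lem:HN}. The bundle $\fp^*_{E_P}$ has $\mu_{\max}\leq0$, so only finitely many line bundles of degree zero map nontrivially to it. The map $y\mapsto\phi^*\cO(x-y)$ has finite fibers. So, for general $y$, every section of $\fg_E^*(y-x)$ pulls back to a section with values in $(\fp^\perp)_{E_P}$. This applies in particular to the elements of $S$. Let $\fb$ be a Borel subalgebra of $\fg_{E,y}$ contained in the fiber of $\fp_{E_P}$ over $y$. Then $M:=\ev_y(S)$ and $W_y$ both lie in $\fb^\perp$. By \eqref{eq:ann}, $\fb\subset\ev_y(H)$. Therefore
\[
\fb\cdot M\subset\ev_y(H)\cdot M=\theta(y)\cdot M .
\]
Lemma \ref{lem:borel} gives $\fb\cdot M=M$, and comparing dimensions gives $\ev_y(H)\cdot M=M$. For general $y$ we have $M=\cS_y$, so $H$ preserves $\cS$.

\smallskip
\emph{Step 2: the section $\det(\theta|_{\cS})$ of $L^{\rk\cS}$ has no zeros outside $\Sigma$.}

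Invariant polynomials of positive degree vanish on $S$. So the general fiber of $\cS$, and hence every fiber, lies in $\Nil$. By \eqref{eq:inj}, $\theta$ is invertible on the generic fiber of $\cS$. For $\theta'\in H$, the endomorphism $\theta^{-1}\theta'$ of this generic fiber preserves $S$, by Step 1. Since $S$ spans the generic fiber and is finite dimensional over $\overline F$, the eigenvalues of $\theta^{-1}\theta'$ lie in $\overline F$. Thus $\det(\theta'|_{\cS})$ is a constant multiple of $\det(\theta|_{\cS})$.

Given $y\notin\Sigma$, Lemma \ref{lem:exists} provides $\theta'$ with $\theta'(y)\in\fg^\circ$. By \eqref{eq:inj}, $\det(\theta'|_{\cS})$ does not vanish at $y$. So neither does $\det(\theta|_{\cS})$.

\smallskip
\emph{Step 3: the contradiction.}

The nonzero subbundle $\cS$ is defined over $F$. Let $q$ be a monic irreducible factor, over $F(C)$, of the characteristic polynomial of $\theta|_{\cS}$. Since $C_F$ is normal, the coefficients of $q$ and of its cofactor are regular sections of powers of $L$. By Step 2, the constant term $c$ of $q$ vanishes only at points of $\Sigma\subset C(k)$. Its divisor is therefore defined over $k$, and
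\[
c=u\,c_0\qquad\text{with } u\in F^\times,\quad c_0\in H^0(C,L^{\deg q}).
\]

Let $\Omega$ be a separable closure of $F(C)$. Trivialize $L$ over $k(C)$, and trivialize $E$ over $\Omega$ so that $\theta$ becomes an element $h\in\ft^\circ(\Omega)$. The irreducible polynomial $q$ splits over $\Omega$, so its roots are distinct. Hence $c=\pm\prod_{\beta\in\Psi}\beta(h)$ for a nonempty subset $\Psi\subset\overline\Phi$. Each $v\in\mathrm{Der}_k(F)$ extends uniquely to a derivation of $\Omega$ which kills $k(C)$. With $\ell=\ell_{\Psi,h}$ as in \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:dlog}
\ell(v(h))=\frac{v(c)}{c}=\frac{v(u)}{u}\in F .
\end{equation}

Let $\cQ$ be as in Lemma \ref{lem:Q}. Our trivializations identify the fiber of $\cQ\otimes L$ over $\Omega$ with $\ft\otimes\Omega$. The target of \eqref{eq:KS} maps to $H^0(C_F,\cQ\otimes L)$, by taking the variation of the Higgs field in any local trivialization. This map sends the class of $v$ to $v(h)$. It is surjective, because on a curve $H^2$ vanishes and torsion sheaves have no $H^1$. By \eqref{eq:KS} and \eqref{eq:dlog}, $\ell$ takes values in $F$ on all of $H^0(C_F,\cQ\otimes L)$. But $\mu_{\min}(\cQ\otimes L)\geq2g-1$ by Lemma \ref{lem:Q}. So Lemma \ref{lem:const}, applied over $\overline F$, gives $\ell=0$. This contradicts \eqref{eq:ell}.
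\end{proof}

\subsection{Symplectic groups in characteristic two}
Let $p=2$, $G=\mathrm{Sp}_{2n}$, $g\geq2$ and $D=x$. A $G$-bundle is a symplectic vector bundle $V$ of rank $2n$. Its adjoint bundle is the bundle of symmetric bilinear forms on $V$. So its coadjoint bundle is $S^2V$, and there is an exact sequence
\begin{equation}\label{eq:S2}
0\to\Fr^*V\to S^2V\to\Lambda^2V\to0,
\end{equation}
where $\Fr$ is the absolute Frobenius. We use the theorem of Mehta and Pauly \cite{MP}: if $\cF$ is semistable, then so is $\Fr_*\cF$. Its slope is $(\mu(\cF)+g-1)/2$.

\begin{lemma}\label{lem:Sp}
For $r_0>0$, the semistable $V$ with $h^0(\Fr^*V(-x))=r_0$ form a locus of codimension at least $r_0+2$ in $\Bun_G$.
\end{lemma}
\begin{proof}
The bundle $\cE:=\Fr_*\cO(-x)$ is semistable of rank $2$ and degree $g-2\geq0$, and $\chi(\cE)=-g$. By the projection formula, $h^0(\Fr^*V(-x))=\dim\mathrm{Hom}(\cE^*,V)$. So it suffices to show that the stack of pairs $(V,\varphi)$, with $V$ semistable and $0\neq\varphi:\cE^*\to V$, has dimension at most $\dim\Bun_G-2$.

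Such a $\varphi$ is generically injective. Otherwise it factors through a line subbundle $M\subset V$, with $\deg M\leq0$, and gives a nonzero section of $M^2(-x)$.

The deformation complex of $(V,\varphi)$ is $\mathfrak{sp}(V)\to\cE\otimes V$, given by $a\mapsto a\circ\varphi$. Generically, its image consists of the bilinear forms on $\cE^*\times V$ which are symmetric on $\cE^*\times\cE^*$. So its cokernel modulo torsion is a line bundle $I$, and its $\mathbb H^2$ is $H^1(I)$. There is a nonzero morphism $\cE\to V^*\otimes I$ between semistable bundles. Hence $\deg I\geq0$ and $h^1(I)\leq g$. The dimension of the stack at $(V,\varphi)$ is at most
\[
\dim\mathbb H^1-\dim\mathbb H^0=\dim\Bun_G+\chi(\cE\otimes V)+h^1(I)\leq\dim\Bun_G-2ng+g .
\]
This is at most $\dim\Bun_G-2$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:jump}]
Let $V$ correspond to the geometric generic point of $Z$. Its Harder--Narasimhan filtration is self-dual, so it defines a parabolic reduction $E_P$. Let $V_i$ be the graded pieces. Let $V_0$ be the piece of slope zero, which is symplectic and possibly zero, and put $r_0=h^0(\Fr^*V_0(-x))$. Let $V_+\subset V$ be the part with positive slopes, and put $a=\rk V_+$ and $\cW=\Fr^*V_+$. The morphism from $\Bun_P$ which sends $E_P$ to $V_0$ is smooth. So Lemma \ref{lem:Sp} gives
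\begin{equation}\label{eq:codimSp}
\codim Z\geq\kappa(E_P)+r_0 .
\end{equation}

We use an elementary bound. If a bundle $\cF$ satisfies $H^0(\cF(-bx))=0$ for all integers $b>\mu(\cF)$, then $h^0(\cF(-x))\leq\max(0,\deg\cF)$. This applies to semistable bundles. It also applies to $V_i\otimes V_j=\mathcal{H}om(V_i^*,V_j)$ and to $\Lambda^2V_i\subset V_i\otimes V_i$, and hence to the graded pieces of $\Lambda^2V$. The bundle $\cN$ is built from the graded pieces of $S^2V$ of positive slope. So, by \eqref{eq:S2},
\begin{equation}\label{eq:rSp}
r\leq(\deg\cN-\deg\cW)+w+r_0,\qquad w:=h^0(\cW(-x))+h^0(\cW^*(-x)).
\end{equation}
If $a=0$, then $r=r_0$ and Lemma \ref{lem:Sp} concludes. If $a\geq1$, then by \eqref{eq:codimSp} and \eqref{eq:rSp} it suffices to prove that
\begin{equation}\label{eq:w}
w\leq\deg\cW+(g-1)\rk\cN-2 .
\end{equation}

If $a=1$, then $\cW$ is a line bundle of degree at least $2$. So $w\leq\deg\cW-1$, and \eqref{eq:w} holds.

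Let $a\geq2$, and let $-e$ be the total degree of the Harder--Narasimhan pieces of $\cW$ of negative slope. The elementary bound gives $w\leq\deg\cW+2e$. If $\cF$ is the semistable quotient of $\cW$ of minimal slope, adjunction gives a nonzero morphism $V_+\to\Fr_*\cF$. Hence $\mu(\cF)>1-g$. Since $\deg\cW>0$, the negative pieces have total rank at most $a-1$, and so $e\leq(a-1)(g-1)-1$. Finally, $\rk\cN\geq a(a+1)/2\geq2(a-1)$, and \eqref{eq:w} follows.
\end{proof}

\subsection{Proof of the flatness and integrality assertions}\label{subs:pfint}

\begin{proof}[Proof of Theorem \ref{thm:full}]
By Proposition \ref{prop:def}(a), it is enough to consider a geometric fiber $\mathcal H$ of $\Hod_G^d\to\bA^1_B$. The fiber for a product of groups is the product of the fibers. So we may assume that $G$ is as in Proposition \ref{prop:jump}.

By that proposition, the locus $S_E=0$ is dense in $\Bun_G^d$. By Proposition \ref{prop:def}(c), its preimage $\mathcal H^\circ\subset\mathcal H$ is nonempty, smooth and irreducible of dimension $N$. The $t$-connections on a given $E$ form either the empty set or an affine space under $H_E$. So \eqref{eq:RR} and Proposition \ref{prop:jump} give
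\[
\dim(\mathcal H\setminus\mathcal H^\circ)\leq N-1 .
\]
Every component of $\mathcal H$ has dimension at least $N$, so $\mathcal H^\circ$ is dense. Hence $\mathcal H$ is an irreducible, generically smooth local complete intersection of dimension $N$. In particular it is integral.

Let $g\geq2$. By Serre's criterion, normality follows if the singular locus has dimension at most $N-2$. For $G=\mathrm{Sp}_{2n}$ and $p=2$, Proposition \ref{prop:jump} gives this bound for all of $\mathcal H\setminus\mathcal H^\circ$. Let $G$ be root-smooth, and let $(E,\nabla)$ be a point of $\mathcal H$. By Lemmas \ref{lem:exists} and \ref{lem:Q}, some $\theta\in H_E$ is injective on $S_E$. Then so is $\nabla+c\,\theta$ for a general scalar $c$. Thus the singular locus meets each nonempty fiber of $\mathcal H\setminus\mathcal H^\circ\to\Bun_G^d$ in a proper closed subset. It therefore has dimension at most $N-2$.
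\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), except for nonemptiness]
If $\deg L>0$, we restrict Theorem \ref{thm:full} to the open semistable locus. Let $\deg L\leq0$, so that $g=0$, and let $(E,\nabla)$ be semistable. The reduction $E_P$ of Lemma \ref{lem:HN} satisfies $H^0((\fg/\fp)_{E_P}\otimes L)=0$, so it is compatible with $\nabla$. Semistability forces $P=G$, and hence $S_E=0$. The assertion now follows from Proposition \ref{prop:def}(c).
\end{proof}

\section{Singularities in non-admissible characteristic}\label{sec:sing}

\begin{context}
In this section $B=\operatorname{Spec}k$ and $\deg L>0$.
\end{context}

\subsection{Cyclic Higgs bundles}
Let $\Delta$ be a base of $\Phi$. Let $\widetilde\Delta$ consist of $\Delta$ and the lowest root of each irreducible component. Thus $\widetilde\Delta$ is the set of nodes of the extended Dynkin diagram, and the difference of two of its elements is never a root. For each component $\Gamma$ of this diagram, the marks $m_\alpha$ satisfy $\sum_{\alpha\in\Gamma}m_\alpha\alpha=0$. Their sum is the Coxeter number $\cox_\Gamma$. A node is \emph{special} if its mark is $1$.

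The Higgs bundles below are cyclic, in the sense of \cite{Bar}. At one point of $C$ they look like the affine generic elements of Gross and Reeder \cite{GR}, and this makes them stable in every characteristic.

\begin{lemma}\label{lem:cyclic}
Let $z\in C(k)$. Let $A'_\alpha$, for $\alpha\in\widetilde\Delta$, be effective divisors not containing $z$, such that
\begin{equation}\label{eq:lin}
z+\sum_{\alpha\in\Gamma}m_\alpha A'_\alpha\in|L^{\cox_\Gamma}|\quad\text{for every component }\Gamma .
\end{equation}
Let $d\in\pi_1(G)$. Then one can choose a set $J$ of special nodes, one in each component, such that the following hold. Here $A_\alpha:=A'_\alpha+z$ for $\alpha\in J$, and $A_\alpha:=A'_\alpha$ otherwise.
\begin{enumerate}[(a)]
\item There is a $T$-bundle $E_T$ with $E_T(\alpha)\otimes L\cong\cO(A_\alpha)$ for all $\alpha\in\widetilde\Delta$, whose induced $G$-bundle $E$ has degree $d$.
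\item Let $\theta_\alpha\in H^0(E_T(\alpha)\otimes L)$ have divisor $A_\alpha$. Then the Higgs field $\theta=\sum_{\alpha\in\widetilde\Delta}\theta_\alpha e_\alpha$ on $E$ has no compatible reduction to a proper parabolic subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For any $J$, the conditions for $\alpha\in\Delta$ define a bundle for the maximal torus $T_{\mathrm{ad}}$ of $G_{\mathrm{ad}}$. By \eqref{eq:lin}, it also satisfies the conditions for the lowest roots. Its degree is a fixed coweight plus $\sum_{\alpha\in J\cap\Delta}\varpi_\alpha^\vee$. For an irreducible root system, zero and the minuscule coweights represent all cosets of the coroot lattice. So we can choose $J$ so that this degree represents the image of $d$ in $\pi_1(G_{\mathrm{ad}})$. The degree then lifts to an element of $X_*(T)$ of class $d$. Since $\mathrm{Pic}^0(C)(k)$ is divisible, the bundle lifts to a $T$-bundle of that degree.

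(b) Trivialize $E_T$ and $L$ over the completed local ring $k[[u]]$ at $z$. The set $\widetilde\Delta\setminus J$ is again a base of $\Phi$, with lowest roots $J$. Let $\mathfrak n$ be the sum of its positive root spaces, and let $I\subset G(k[[u]])$ be the corresponding Iwahori subgroup. Consider the projection
\[
\mathfrak n+u\,\fg[[u]]\longrightarrow\bigoplus_{\alpha\in\widetilde\Delta\setminus J}\fg_\alpha\ \oplus\ \bigoplus_{\alpha\in J}u\,\fg_\alpha
\]
onto the simple affine root spaces. It is $I$-equivariant, with $I$ acting on the target through $T(k)$, because a simple affine root is not a sum of several positive ones. The element $\theta$ lies in the source, and all components of its image are nonzero. So every $I$-conjugate of $\theta$ has a nonzero component in $\fg_\alpha((u))$ for every $\alpha\in\widetilde\Delta$.

By the Iwasawa and Bruhat decompositions, every parabolic subgroup over $k((u))$ is $I$-conjugate to the parabolic subgroup of some cocharacter $\lambda$ of $T$. If its Lie algebra contains $\theta$, we conclude that $\langle\alpha,\lambda\rangle\geq0$ for all $\alpha\in\widetilde\Delta$. The relations $\sum m_\alpha\alpha=0$ then force $\lambda$ to be central.
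\end{proof}

\begin{proof}[Proof of the nonemptiness assertion in Theorem \ref{thm:main}(2)]
For each component $\Gamma$, either $\deg L^{\cox_\Gamma}\geq2g+1$, or $g=1$ and $\deg L^{\cox_\Gamma}=2$. So $|L^{\cox_\Gamma}|$ has a member with multiplicity one at $z$; this holds for every $z$ in the first case, and for general $z$ in the second. We can thus satisfy \eqref{eq:lin} with $A'_\alpha=0$ for all $\alpha\in\Delta$. Lemma \ref{lem:cyclic} gives a semistable Higgs bundle of degree $d$. The image of the flat morphism $\tau_k$ is open, contains $0$, and is stable under scaling. Hence it is $\bA^1_k$.
\end{proof}

\subsection{Proof of the singularity assertion in Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $g\geq2$, and assume that $p$ is not admissible. Choose $0\neq\eta\in H^0(\omega)$ vanishing at two distinct points $z,z'$. For $g\geq3$ any two points will do. For $g=2$, take a general fiber of the canonical double cover, which is separable.

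We first choose divisors as in Lemma \ref{lem:cyclic}, and constants $c_\alpha\in k$ which are not all zero, such that for every choice of $J$
\begin{equation}\label{eq:rel}
\sum_{\alpha\in\widetilde\Delta}c_\alpha\bar\alpha=0,\qquad\text{and}\qquad A_\alpha\leq z+z'\ \text{ whenever } c_\alpha\neq0 .
\end{equation}

Suppose that the center of $G$ is not smooth. Then there is a nontrivial relation $\sum c_\alpha\bar\alpha=0$ supported on $\Delta$. We take $A'_\alpha=0$ for all $\alpha\in\Delta$, as in the previous proof.

Suppose instead that $p$ is bad for a component $\Gamma$, that is, $p$ divides one of its marks. The bad primes are $2$ in types $B,C,D$; $2,3$ in types $G_2,F_4,E_6,E_7$; and $2,3,5$ in type $E_8$. The Coxeter numbers are even and at least $4$ in the classical types, and they are $6,12,12,18,30$ in the exceptional ones. So $p\mid\cox_\Gamma$ and $\cox_\Gamma\geq2p$. In each case there are nodes $\alpha_1,\alpha_2\in\Gamma$ with marks $p-1$ and $p$. We take $A'_{\alpha_1}=z'$. The line bundle $L^{\cox_\Gamma}(-z-(p-1)z')$ has a $p$-th root, of degree
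\[
\frac{\cox_\Gamma}{p}\deg L-1\geq 2(2g-1)-1\geq2g .
\]
This root is globally generated, so it has a section not vanishing at $z$. Let $A'_{\alpha_2}$ be its divisor, and let $A'_\alpha=0$ for the other nodes of $\Gamma$. On the other components, choose the divisors as in the previous proof. Let $c_\alpha$ be the image of $m_\alpha$ in $k$ for $\alpha\in\Gamma$, and zero otherwise. Since $c_{\alpha_2}=0$, both \eqref{eq:lin} and \eqref{eq:rel} hold.

In either case, let $(E,\theta)$ be the semistable Higgs bundle of degree $d$ given by Lemma \ref{lem:cyclic}. We have $E_T(-\alpha)(-D)\cong\omega(-A_\alpha)$. So, by \eqref{eq:rel}, $s_\alpha:=c_\alpha\eta/\theta_\alpha$ is a regular section of $E_T(-\alpha)(-D)$. Let $e_\alpha^*\in\fg^*$ be the coordinate function of $e_\alpha$ in the root decomposition. Then
\[
s:=\sum_{\alpha\in\widetilde\Delta}s_\alpha e_\alpha^*
\]
is a nonzero element of $S_E$.

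We claim that $\theta\cdot s=0$. Recall that $(\theta\cdot s)(a)=-s([\theta,a])$. If $a$ is a root vector, this vanishes, because no root is a difference of two elements of $\widetilde\Delta$. If $a\in\ft$, then
\[
(\theta\cdot s)(a)=\sum_\alpha s_\alpha\theta_\alpha\,\bar\alpha(a)=\eta\sum_\alpha c_\alpha\bar\alpha(a)=0 .
\]
So $S_E^\theta\neq0$. By Theorem \ref{thm:main}(2), the Higgs stack has dimension $N$ at $(E,\theta)$, and $\tau_k$ is flat. By Proposition \ref{prop:def}(b), the Higgs stack is singular at this point.
\end{proof}

\subsection{Complements}

\begin{remark}
The construction also applies to the moduli spaces of \cite{dCFH}. Let $g\geq2$ and $\gcd(n,d)=1$. Then the determinant morphism from the rank $n$ Hodge moduli space to the rank one Hodge moduli space is smooth if and only if $p\nmid n$. Indeed, both spaces are smooth over $\bA^1_k$. By Proposition \ref{prop:vanish}, the cokernel of the differential is $\mathbb H^2$ of the trace-free deformation complex. If $p\nmid n$, this complex is a direct summand of the full one, so its $\mathbb H^2$ vanishes. If $p\mid n$, the simple roots of $\mathrm{GL}_n$ satisfy $\sum_i i\,\bar\alpha_i=\mathrm{tr}$. Taking $c_{\alpha_i}=i$ and $A'_{\alpha_i}=0$ above gives $\theta\cdot s=\eta\otimes\mathrm{tr}$. The restriction of $s$ to the trace-free endomorphisms is then nonzero and horizontal, so this $\mathbb H^2$ does not vanish.
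\end{remark}

\begin{remark}\label{rmk:limits}
Theorem \ref{thm:main}(3) does not extend as stated to $g\leq1$, nor to the fibers with $t\neq0$. Let $G=\mathrm{SL}_2$ and $p=2$, and let $(V,\nabla)$ be semistable. A line subbundle $M\subset V$ of positive degree is not preserved by $\nabla$, so $2\deg M\leq\deg L$.

If $(g,\delta)$ is $(0,3)$ or $(1,1)$, there is no such $M$. Then $S_E=0$ by Lemma \ref{lem:HN}, and $\tau_k$ is smooth.

Now let $g$ be arbitrary, let $D$ be reduced and let $t\neq0$. By \eqref{eq:S2}, $S_E=H^0(\Fr^*V(-D))$, and $\nabla$ induces $t$ times the canonical connection on $\Fr^*V$. So a nonzero horizontal element of $S_E$ comes from a section of $V(-D)$. This forces $2\delta\leq\deg L$. Hence, for $g\geq2$ and $\delta>2g-2$, the semistable de Rham stack is smooth, although the semistable Higgs stack is singular.
\end{remark}

\end{document}
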